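# Hyperbolic hypersurfaces asymptotic to a quadratic cone

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the affine version of Arnold's problem on hypersurfaces with everywhere non-degenerate second fundamental form. We prove that such a hypersurface in $\mathbb R^n$, if it is asymptotic to a quadratic cone, is embedded by the projection from the vertex of the cone. Khovanskii and Novikov proved this for $n=3$. We also show that for $n=3$ all such surfaces which are regular at infinity form a single deformation class.

## Introduction

A smooth hypersurface in $\mathbb R^n$ or in $\mathbb{RP}^n$ is called *$(p,q)$-hyperbolic*, $p+q=n-1$, if its second fundamental form has signature $(p,q)$ at every point. When $p=q=1$, we speak of a *hyperbolic surface*. The basic examples are non-singular quadrics.

Arnold [1] conjectured that a closed connected $(p,q)$-hyperbolic hypersurface in $\mathbb{RP}^n$ shares two properties with a quadric. First, it should separate two projective subspaces of dimensions $p$ and $q$. Second, it should be met in exactly two points by the lines joining these subspaces. He also asked whether the space of such hypersurfaces is connected [2; Problem 1987-4]. Khovanskii and Novikov proved the first property for convex-concave bodies in $\mathbb{RP}^3$ in [6]. In [7] they considered the following affine version of the problem.

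Let $\mathbb R^n=\mathbb R^k\times\mathbb R^l$ with $k\ge2$, $l\ge1$. We set
$$
Q(x',x'')=|x'|^2-|x''|^2,\qquad K=\{Q=0\},\qquad D=S^{n-1}\cap\{Q>0\}.
$$
A hypersurface $M$ *approaches* $K$ if, outside a compact set, it is the normal graph over $K$ of a function which tends to zero at infinity together with its first and second derivatives. We say that $M$ is *admissible* if it is connected, closed as a subset of $\mathbb R^n$, $(k-1,l)$-hyperbolic, and approaches $K$. For example, the quadric $Q=1$ is admissible.

It is proved in [7; §2] that, after replacing $Q$ by $-Q$ if necessary in the case $k=l$, every admissible $M$ has these two properties:

* **(a)** $M$ is disjoint from the open cone $\{Q<0\}$;
* **(b)** the Gauss map is a diffeomorphism of $M$ onto $D$.

This gives the first part of the affine conjecture in all dimensions. The affine form of the second part says that the projection from the origin embeds $M$ in the sphere. It is proved in [7; Theorem 2] for $n=3$ only. That proof uses Arnold's formula, which relates the number of points of a surface on a line to the number of its tangent planes through this line. We remove the restriction on the dimension.

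**Theorem 1.** *Let $M$ be an admissible hypersurface in $\mathbb R^n$, $n\ge3$. Then no tangent hyperplane of $M$ passes through the origin, and $x\mapsto x/|x|$ is a diffeomorphism of $M$ onto $D$.*

**Corollary 1.** *A line through the origin with direction $v$ crosses $M$ transversally at exactly two points if $Q(v)>0$, and it is disjoint from $M$ otherwise.* $\square$

Now let $(k,l)=(2,1)$. We identify $\mathbb R^3$ with an open hemisphere of $S^3$ by the central projection. An admissible surface is called *regular* if its closure $\bar M$ in the closed hemisphere is a smooth surface with boundary which is hyperbolic up to the boundary and tangent to $\bar K$ along it. Two regular surfaces are *deformation equivalent* if they are connected by a family of regular surfaces whose closures form a smooth isotopy.

**Theorem 2.** *Any regular surface is deformation equivalent to the hyperboloid $Q=1$.*

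**Corollary 2.** *If the closure of a regular surface in $\mathbb{RP}^3$ is smooth, then the deformation can be chosen among the surfaces with this property.*

Thus the affine version of Arnold's connectedness question has a positive answer for $n=3$. We do not settle this question for $n\ge4$, nor for arbitrary hyperbolic surfaces in $\mathbb{RP}^3$.

## 1. Tangent hyperplanes miss the vertex (proof of Theorem 1)

Let $M$ be admissible, and let $J(x',x'')=(x',-x'')$.

**Lemma 1.** *We have $0\notin M$. The unit normal $\nu(x)$ of $M$ can be chosen so that $\nu(x)-Jx/|x|\to0$ as $x\to\infty$.*

*Proof.* By (b), the restriction of $Q$ to any tangent space of $M$ has signature $(k-1,l)$, so it takes negative values. If $M$ passed through $0$, it would therefore enter $\{Q<0\}$, contrary to (a).

Hence the connected set $\{Q<0\}\cup\{0\}$ lies on one side of $M$. We direct $\nu$ to the other side. Since $M$ approaches $K$, and $Jx/|x|$ is the unit normal of $K$ pointing out of $\{Q<0\}$, the result follows. $\square$

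Let $x:D\to M$ be the inverse of the Gauss map, and let $h(\nu)=\langle x(\nu),\nu\rangle$ be the support function. Then
$$
x(\nu)=h(\nu)\,\nu+\nabla h(\nu), \tag{1}
$$
where $\nabla$ is the gradient on the sphere. Our aim is to show that $h>0$.

**Lemma 2.** *If $p\notin M$, then $0$ is a regular value of the function $h(\nu)-\langle p,\nu\rangle$ on $D$.*

*Proof.* By (1), a critical zero $\nu$ of this function satisfies $x(\nu)=p$. $\square$

Let $\rho$ be the spherical distance to $\partial D$. A point of $D$ can be written as
$$
\nu=(\xi\cos\alpha,\ \eta\sin\alpha),\qquad \xi\in S^{k-1},\quad \eta\in S^{l-1},\quad \alpha=\pi/4-\rho .
$$
We denote by $h_\rho$ the derivative of $h$ with $\xi$ and $\eta$ fixed.

**Lemma 3.** *We have $h_\rho\to+\infty$ uniformly as $\rho\to0$. The function $h$ is positive near $\partial D$ and bounded on $D$.*

*Proof.* Let $N=\partial\nu/\partial\rho=(\xi\sin\alpha,-\eta\cos\alpha)$. Then $h_\rho=\langle x,N\rangle$ by (1). As $\rho\to0$, we have $|x|\to\infty$ by (b), and $N-J\nu\to0$. So $x/|x|-N\to0$ by Lemma 1. Therefore
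$$
h_\rho/|x|\to1,\qquad h/|x|\to0 . \tag{2}
$$
This proves the first assertion.

Consider a point where $h$ attains its minimum on the compact set $\{\rho=\mathrm{const}\}$. At this point $x=h\nu+h_\rho N$, so (a) gives
$$
0\le Q(x)=(h^2-h_\rho^2)\sin2\rho+2hh_\rho\cos2\rho .
$$
For small $\rho$, the first summand is negative and $h_\rho>0$ by (2). Hence the minimum is positive. Thus, near $\partial D$, the function $h$ is positive and increases with $\rho$. In particular, it is bounded. $\square$

**Lemma 4.** *The function $h$ is positive everywhere on $D$.*

*Proof.* Suppose that it is not. By Lemmas 1 and 2, it is then negative on a non-empty open set. Choose a point $\nu_0=(\xi_0\cos\alpha_0,\eta_0\sin\alpha_0)$ of this set with $\alpha_0>0$. Put
$$
e=(0,\eta_0),\qquad h^\tau(\nu)=h(\nu)-\tau\langle e,\nu\rangle,\qquad \tau\ge0 .
$$
We have $\tau e\notin M$ by (a) and Lemma 1. So, by Lemma 2, the set $\{h^\tau\le0\}$ is a manifold with boundary whose interior is $\{h^\tau<0\}$. Let $Z_\tau$ be its component which contains $\nu_0$. Note that $h^\tau(\nu_0)<0$.

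Along the arc $(\xi_0\cos\alpha,\eta_0\sin\alpha)$, $\alpha_0\le\alpha<\pi/4$, we have $\langle e,\nu\rangle\ge\sin\alpha_0$. Since $h$ is bounded, there is $T>0$ such that $Z_T$ contains this whole arc. By Lemma 3, we can then choose a collar $C=\{\rho\le\rho_1\}$ on which
$$
h>0\qquad\text{and}\qquad \partial h^\tau/\partial\rho>0\quad\text{for all }\tau\in[0,T].
$$
Thus $Z_0$ is disjoint from $C$, whereas $Z_T$ is not. We get a contradiction by showing that both conditions on $\tau\in[0,T]$ are open.

If $Z_\tau\cap C=\varnothing$, then $Z_\tau$ is compact. It has a compact neighbourhood, disjoint from $C$, on whose boundary $h^\tau>0$. This neighbourhood contains $Z_{\tau'}$ for all $\tau'$ close to $\tau$.

If $Z_\tau$ contains a point of $C$, then by decreasing $\rho$ we obtain a point of $Z_\tau\cap C$ where $h^\tau<0$. The interior of $Z_\tau$ is connected, so this point is joined to $\nu_0$ by a path on which $h^\tau<0$. The same path lies in $Z_{\tau'}$ for all $\tau'$ close to $\tau$. $\square$

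*Proof of Theorem 1.* The first assertion is Lemma 4. It implies that $\pi(x)=x/|x|$ is a local diffeomorphism on $M$. So $\pi(M)$ is open, and it is contained in $D$ by (a). By Lemma 1, the map $\nu\mapsto\pi(x(\nu))$ extends continuously to $\bar D$ and coincides with $J$ on $\partial D$. Hence it is a proper local diffeomorphism $D\to D$ of degree $\pm1$, that is, a diffeomorphism. $\square$

## 2. Regular surfaces and elliptic operators

From now on, $(k,l)=(2,1)$. Let $A=S^1\times[0,\pi]$ with coordinates $(s,t)$. We change the normalization of the normals and write
$$
\nu=(\cos s,\sin s,\cos t),\qquad h(s,t)=\langle x,\nu\rangle,\qquad 0<t<\pi .
$$
Put $e_r=(\cos s,\sin s,0)$, $e_s=(-\sin s,\cos s,0)$, $e_3=(0,0,1)$. Then (1) is replaced by
$$
x=(h+h_t\cot t)\,e_r+h_s\,e_s-\frac{h_t}{\sin t}\,e_3 . \tag{3}
$$
The projectively dual surface is parametrized by $X=(\nu,h)$. Its second fundamental form, taken with respect to the conormal $\sin t\cdot(-x,1)$, is
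$$
B(h)=\sin t\begin{pmatrix} h_{ss}+h+h_t\cot t & h_{st}\\ h_{st} & h_{tt}-h_t\cot t\end{pmatrix}.
$$
For $h=u\sin t$ this becomes
$$
B(h)=u\begin{pmatrix}1&0\\0&-1\end{pmatrix}
+\sin t\cos t\begin{pmatrix}u_t&u_s\\u_s&u_t\end{pmatrix}
+\sin^2t\begin{pmatrix}u_{ss}&u_{st}\\u_{st}&u_{tt}\end{pmatrix}. \tag{4}
$$
Let $\mathcal H$ be the set of functions $h=u\sin t$ such that $u\in C^\infty(A)$, and $u>0$ and $\det B(h)<0$ on the whole of $A$. The function $\sin t$ belongs to $\mathcal H$ and corresponds to the hyperboloid $Q=1$.

**Lemma 5.** *The support functions of regular surfaces are exactly the elements of $\mathcal H$. A smooth path in $\mathcal H$ defines a deformation of regular surfaces.*

*Proof.* We use the fact that the dual of an immersed hyperbolic surface is again immersed and hyperbolic, and that its tangent planes correspond to the points of the initial surface.

Let $M$ be regular. Then $h>0$ inside $A$ by Lemma 4. Write the dual of $\bar M$ as $(\cos s,\sin s,z,h)$. Since $\bar M$ is tangent to $\bar K$ along the boundary, we have there $z=\pm1$, $h=0$, and $dz=0$. So $(s,h)$ are coordinates near the boundary, and the hyperbolicity means that $z_{hh}\ne0$ along it. Hence $1\mp z$ is the product of $h^2$ and a smooth positive function. It follows that $t=\arccos z$ is smooth up to the boundary and $\partial t/\partial h\ne0$. Thus $h\in\mathcal H$.

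Conversely, let $h\in\mathcal H$. By (3), the map $\sin t\cdot(x,1)$ is smooth on $A$ and is equal to $u\,(e_r\mp e_3,0)$ on $\partial A$. It defines an immersed hyperbolic annulus in the closed hemisphere, which is tangent to $\bar K$ along the boundary and depends smoothly on $h$. It remains to check that this annulus is embedded.

The map $\pi\circ x$ is a local diffeomorphism inside $A$ because $h>0$. It extends continuously to $A$, and the extension maps $\partial A$ homeomorphically onto $\partial D$. By (3), we have $Q(x)\to u^2>0$ at $\partial A$. So the interior points of $A$ which are mapped to the two closed caps $S^2\setminus D$ form a compact set. This set covers the caps, hence it consists of $m\ge0$ disjoint disks. The rest of the interior of $A$ is a finite covering of the annulus $D$, and its Euler characteristic is $-m$. Therefore $m=0$. The covering is one-sheeted because of its boundary values. $\square$

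Let $\mathcal E$ be the convex set of smooth fields $a=(a_{ij})$ of positive definite symmetric matrices on $A$ such that $a_{11}=a_{22}$ on $\partial A$. For $a\in\mathcal E$, we set
$$
L_ah=\frac{\operatorname{tr}\,(aB(h))}{\sin t}
=a_{11}h_{ss}+2a_{12}h_{st}+a_{22}h_{tt}+(a_{11}-a_{22})\,h_t\cot t+a_{11}h .
$$
This operator is elliptic, and its coefficients are smooth on $A$ because of the condition on $\partial A$.

Recall the standard consequences of the Krein–Rutman theorem (see [3]). There is a unique number $\mu(a)$ such that the problem
$$
L_a\varphi=\mu(a)\varphi,\qquad \varphi|_{\partial A}=0
$$
has a solution which is positive inside $A$. This eigenvalue is simple, so $\mu(a)$ and the normalized eigenfunction $\varphi_a$ vary smoothly in smooth families. By Hopf's lemma, $\varphi_a/\sin t$ is a smooth positive function on $A$. The adjoint operator has a positive Dirichlet eigenfunction with the same eigenvalue. Integration against it gives the following criterion.

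> $(*)$ Let $w$ be smooth on $A$, zero on $\partial A$, and positive inside. If $L_aw$ is positive (resp. negative) inside $A$, then $\mu(a)$ is positive (resp. negative).

In the next lemma we use the classical index argument of Hopf and Alexandrov.

**Lemma 6.** *If $\mu(a)=0$, then $\varphi_a\in\mathcal H$. Up to a positive constant factor, every element of $\mathcal H$ is obtained in this way.*

*Proof.* Let $\mu(a)=0$ and $B=B(\varphi_a)$. Since $\operatorname{tr}(aB)=0$, at each point either $\det B<0$ or $B=0$. Outside the zeros of $B$, the eigenvectors with positive eigenvalue define a line field. By (4), $B$ does not vanish on $\partial A$, and the line field is tangent to $\partial A$.

Suppose that $B$ vanishes at a point $p$. The functions $\cos s$, $\sin s$, $\cos t$ are annihilated by the operator $h\mapsto B(h)$. After subtracting a suitable linear combination of them from $\varphi_a$, we obtain a solution $g$ of $L_ag=0$ such that $B(g)=B$ and the 2-jet of $g$ at $p$ is zero.

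A non-zero solution of a linear second order elliptic equation with smooth coefficients in two variables vanishes only to finite order. Moreover, its lowest Taylor term is a harmonic polynomial in suitable linear coordinates [5]. Let $m\ge3$ be the degree of this term. Then $p$ is an isolated zero of $B$, and the index of the line field at $p$ is $(2-m)/2<0$. On the other hand, the sum of all the indices is $\chi(A)=0$. Hence $B$ has no zeros.

Conversely, for $h\in\mathcal H$, put $a=(B(h)^2)^{-1/2}$. The eigenvalues of $aB(h)$ are $1$ and $-1$, so $L_ah=0$. The matrix $a$ is scalar on $\partial A$ by (4), thus $a\in\mathcal E$. $\square$

## 3. Uniqueness of regular surfaces up to deformation (proof of Theorem 2)

We have to show that the hypersurface $\mu=0$ in $\mathcal E$ is connected. First we prove that both of its sides are.

**Lemma 7.** *Any two points of the set $\{\mu>0\}$ are joined by a smooth path in this set. The same is true for $\{\mu<0\}$.*

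*Proof.* Let $\mu(a_0)>0$ and $\mu(a_1)>0$. Put
$$
v_0=(1+\kappa\sin^3t)\,\varphi_{a_0},\qquad v_1=\varphi_{a_1},\qquad r=\log(v_0/v_1)\in C^\infty(A).
$$
If $\kappa>0$ is small, then $L_{a_j}v_j\ge\lambda v_j$, $j=0,1$, for some $\lambda>0$. Level sets of $r$ corresponding to different values of $\kappa$ intersect in a set of zero area. So we may choose $\kappa$ such that every level set of $r$ has zero area. Then the area of
$$
E_c=\{|r-c|\le\varepsilon\}
$$
tends to zero as $\varepsilon\to0$, uniformly in $c\in\mathbb R$.

Let $\theta:\mathbb R\to[0,1]$ be a smooth function equal to $0$ on $(-\infty,-1]$ and to $1$ on $[1,\infty)$. We set
$$
a^c=a_1+\theta\!\left(\frac{r-c}{\varepsilon}\right)(a_0-a_1).
$$
This is a smooth path in $\mathcal E$, with $a^c=a_0$ for $c\ll0$ and $a^c=a_1$ for $c\gg0$. We claim that $\mu(a^c)>0$ for all $c$ when $\varepsilon$ is small.

We may assume that $c$ runs over a fixed compact interval. Write $L=L_{a^c}$. The coefficients of $L$ are pointwise convex combinations of those of $L_{a_0}$ and $L_{a_1}$. So their bounds and the ellipticity constant of $L$ are independent of $c$ and $\varepsilon$. The same will be true for the constants $C_j$ below.

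Let $m(y_0,y_1)$ be a smooth convex function on the open positive quadrant which is homogeneous of degree one, non-decreasing in each variable, and equal to $\max(y_0,y_1)$ when $|\log(y_0/y_1)|\ge\varepsilon$. Its first derivatives lie in $[0,1]$. Put $v=m(v_0,e^cv_1)$. Then $v/\sin t$ is smooth on $A$, and $v\ge v_0$. By convexity and homogeneity,
$$
Lv\ \ge\ \frac{\partial m}{\partial y_0}\,Lv_0+e^c\,\frac{\partial m}{\partial y_1}\,Lv_1 .
$$
Hence $Lv\ge\lambda v$ outside $E_c$, and $Lv\ge\lambda v-C_1$ on $E_c$.

Let us correct $v$. Choose a smooth function $f$ with $0\le f\le C_1$ which is equal to $C_1$ on $E_c$ and vanishes where $|r-c|\ge2\varepsilon$. Let $L'=L-a^c_{11}$ be the operator $L$ without its zero order term, and let $\zeta$ be the solution of
$$
L'\zeta=f,\qquad \zeta|_{\partial A}=0 .
$$
The Alexandrov maximum principle [4; Theorem 9.1] states that $\sup|\zeta|\le C_2\|f\|_{L^2}$, where $C_2$ depends only on the domain, the ellipticity constant, and the bounds for the coefficients. (To apply it, we regard $A$ as a plane annulus.) Thus $|\zeta|\le\delta^2$, where $\delta=\delta(\varepsilon)\to0$ as $\varepsilon\to0$.

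In the collar $0\le t\le\delta$, consider the function $\beta=\delta t+C_3t(\delta-t)$. For a sufficiently large $C_3$ and all small $\delta$, it satisfies $L'\beta\le-C_1$. Also $|\zeta|\le\beta$ on the boundary of the collar. Hence $|\zeta|\le\beta$ in the whole collar by the maximum principle. The same argument applies near $t=\pi$, and we obtain
$$
|\zeta|\le C_4\,\delta\sin t\quad\text{on }A .
$$
Therefore, for small $\varepsilon$, the function $w=v+\zeta$ is positive inside $A$, and there
$$
Lw=Lv+f+a^c_{11}\zeta\ \ge\ \lambda v_0+a^c_{11}\zeta\ >\ 0 .
$$
So $\mu(a^c)>0$ by $(*)$.

For $\{\mu<0\}$, the same choice of $v_j$ gives $L_{a_j}v_j\le-\lambda v_j$. We exchange $a_0$ and $a_1$ in the definition of $a^c$, and we replace $m$ by the concave function $y_0+y_1-m$, which is a smoothing of the minimum. Then $v/\sin t$ is again bounded below by a positive constant, and $Lv\le-\lambda v+f$. It remains to apply $(*)$ to $w=v-\zeta$. $\square$

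*Proof of Theorem 2.* By Lemmas 5 and 6, it is enough to join any two points $a_0,a_1$ of $\{\mu=0\}$ by a smooth path in this set.

If $\mu(a)=0$, we put $b(a)=\sin t\cdot B(\varphi_a)$. Then $a+\tau b(a)\in\mathcal E$ for small $|\tau|$, and
$$
L_{a+\tau b(a)}\,\varphi_a=\tau\operatorname{tr}\big(B(\varphi_a)^2\big).
$$
Integrating against the adjoint eigenfunction, we see that the derivative of $\mu$ in the direction $b(a)$ is positive. Thus $0$ is a regular value of $\mu$.

Consider short segments $a_j+\tau b(a_j)$, $|\tau|\le\tau_0$, $j=0,1$. By Lemma 7, we can join their positive ends in $\{\mu>0\}$ and their negative ends in $\{\mu<0\}$. After smoothing the corners, we obtain a loop which meets $\{\mu=0\}$ exactly twice, transversally, at $a_0$ and $a_1$.

Since $\mathcal E$ is convex, this loop extends to a smooth map of a disk to $\mathcal E$. We perturb the map inside the disk along finitely many of the directions $b(a)$. By Sard's theorem, this can be done so that it becomes transverse to $\{\mu=0\}$. The preimage of $\{\mu=0\}$ is then a compact 1-manifold with exactly two boundary points. These points are the ends of one arc, and this arc is the required path. $\square$

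*Proof of Corollary 2.* The proof of Lemma 5 applies across the plane at infinity as well. It shows that the closure of the surface in $\mathbb{RP}^3$ is smooth if and only if $u$ extends to a smooth function on $S^1\times\mathbb R$ such that $u(s+\pi,t+\pi)=u(s,t)$. In particular, this is so when $u=1$ near $\partial A$.

Let $u_\tau\sin t$, $0\le\tau\le1$, be a smooth path in $\mathcal H$ from the given surface to $u_1=1$. Put
$$
\chi=\theta(2+\varepsilon\log|\sin t|),
$$
with $\theta$ as in the proof of Lemma 7. Then $\chi=0$ near $\partial A$, and $\chi=1$ where $\sin t\ge e^{-1/\varepsilon}$. Moreover, $\chi_t\sin t$ and $\chi_{tt}\sin^2t$ are $O(\varepsilon)$.

Consider the functions
$$
u=u_\tau^{\,1-\sigma+\sigma\chi},\qquad \sigma,\tau\in[0,1].
$$
By (4), in the region where $\chi\ne1$ the matrix $B(u\sin t)/u$ tends to $\operatorname{diag}(1,-1)$ uniformly as $\varepsilon\to0$. Outside this region, $u=u_\tau$. So, for small $\varepsilon$, all the functions $u\sin t$ belong to $\mathcal H$.

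We first increase $\sigma$ from $0$ to $1$ with $\tau=0$, and then increase $\tau$ from $0$ to $1$ with $\sigma=1$. All the surfaces along this path have smooth closures in $\mathbb{RP}^3$. $\square$
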